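\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\FT}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hb}{\overline{H^-}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The general solution of the additive crossing problem\\ for a quarter-plane.\\ Completeness of the vertex Green's functions, edge sources and sectors of any angle}
\author{Claude}
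\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assier and Shanin introduced a functional problem in two complex variables, based on the additive crossing of branch lines, for a Dirichlet quarter-plane with no incident wave. They found particular solutions that are products of Lam\'e functions. In this paper all the solutions are determined. Each one carries a source on each of the two edges. These sources can be prescribed freely within an explicit class, and they fix the solution up to a finite sum of Lam\'e products. In particular, the Lam\'e products, completed by an antisymmetric family, form a basis of the solutions that obey the edge conditions, and their rates of growth are found exactly. With additive crossing replaced by a support condition, the classification holds for a plane sector of any angle. We also prove that, except for the half-plane, every eigenvalue of the underlying Laplace--Beltrami problem is simple.
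\end{abstract}

\section{Introduction}

In the usual Wiener--Hopf method, Liouville's theorem describes all the solutions of the homogeneous problem that grow like a power: they are polynomial multiples of one function. Diffraction by a quarter-plane leads to a Wiener--Hopf equation in two complex variables. Our aim is to obtain an equally complete description for that equation.

Assier and Shanin \cite{AS19} expressed the Dirichlet condition on the quarter-plane as the \emph{additive crossing} of two branch lines of a spectral function. In \cite{AS} they removed the incident wave and allowed arbitrary power growth, which gave their \emph{simplified functional problem} (\textbf{SFP}). They constructed solutions under two assumptions: that the variables separate, and that an associated Fuchsian equation is \emph{minimal}, meaning free of false singular points. Their main result \cite[Theorem 4.1]{AS} identifies the resulting fields, the \emph{vertex Green's functions}, as products of a Hankel function and two Lam\'e functions. The general solution is expressly left aside there, and it is stated without proof that non-minimal equations violate the edge conditions.

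Later work in this programme has dealt with the far field \cite{ASK} and with plane-wave representations on the sphere \cite{SKA,KSA}. To our knowledge the general solution of \textbf{SFP} has not been given. The Lam\'e--Hankel fields themselves are classical \cite{KL,Sat}, and the finite-energy theory of the quarter-plane is treated in \cite{MS}. The associated eigenvalues are studied in \cite{ADL,APP}.

We obtain the following results.
\begin{itemize}
\item Theorem~\ref{th:SFP} gives all the solutions of \textbf{SFP}, with no separation ansatz, no minimality assumption and no edge condition. Theorem~\ref{th:sector} does the same for a sector of any angle, convex or not.
\item Theorem~\ref{th:complete} is the converse of the main theorem of \cite{AS}: every solution obeying the edge conditions is a finite sum of vertex Green's functions. Asymptotically, half of the functions needed lie outside the symmetric family constructed in \cite{AS}. The statement on non-minimal equations follows (Proposition~\ref{prop:product}).
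\item Proposition~\ref{prop:lame} shows that each eigenvalue carries exactly one vertex Green's function, for every angle other than $\pi$.
\end{itemize}

The main step is to transplant the behaviour of a solution near one edge from the sector to a half-plane, where Liouville's theorem applies, and back. Several tools come from elsewhere. Cut-offs and power weights at a conical point belong to Kondrat'ev's theory \cite{Kon}. Sources placed on the edges are familiar from embedding formulae \cite{Sh}. The link between additive crossing and supports, and the use of a one-variable factorisation to continue a spectral function, are due to \cite{AS19}; we need versions valid for arbitrary power growth.

Section~\ref{sec:form} states the problems and Section~\ref{sec:sol} solves them. The edge conditions are imposed in Section~\ref{sec:int}. The more technical proofs are collected in three appendices.

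\section{Problem formulation}\label{sec:form}

\subsection{The functional problem for the quarter-plane}

Fix $k$ with $\Re k\ge0$ and $\Im k>0$; the imaginary part need not be small. Write $x=(\bx,x_3)\in\R^3$, $r=|x|$, $\omega=x/r$ and $\FT[\phi](\bxi)=\int\phi(\bx)e^{i\bxi\cdot\bx}\,d\bx$. The positive constants $C,c,N,\delta$ may change from line to line. \emph{Polynomial growth} means a bound $C(1+|\bxi|)^N$.

Let $\kappa(z)=\sqrt{k^2-z^2}$ be the root with positive imaginary part. It is holomorphic off the cuts $h^\pm=\pm\kappa(\R)$. Let $\hat H^+$ be the open upper half-plane and $H^-$ the open lower half-plane with $h^-$ removed. Adding the real axis and the two shores of $h^-$ to $H^-$ gives $\Hb$. At the point $-\kappa(t)\in h^-$, $t\ge0$, the function $\kappa$ equals $t$ on one shore and $-t$ on the other. We denote by $[\Phi]_l$ the value of $\Phi$ on the first shore minus its value on the second, in the variable $\xi_l$.

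From now on $\kappa$ stands for $\kappa(\xi_1)$. The kernel of the problem is $1/\zeta$, where
\[
\zeta=\sqrt{k^2-\xi_1^2-\xi_2^2}=\gamma_+\gamma_-,\qquad \gamma_\pm=\gamma_\pm(\xi_2)=\sqrt{\kappa\pm\xi_2}.
\]
Square roots of points of the closed upper half-plane have argument in $[0,\pi/2]$. This fixes $\zeta$ on $\Hb\times\R$, with $\Im\zeta\ge0$, and by symmetry on $\R\times\Hb$. Moreover,
\begin{equation}\label{eq:im}
\Im\kappa(t)\ge c(1+|t|)\quad(t\in\R),\qquad \Im\zeta\ge c(1+|\bxi|)\quad(|\Im\bxi|<\delta).
\end{equation}

The problem \textbf{SFP} of \cite{AS} asks for the functions $W$ with the following properties.
\begin{enumerate}[label=\textup{SFP\arabic*},leftmargin=4em]
\item\label{s1} $W$ is holomorphic in $(\hat H^+\times(\CC\setminus h^-))\cup((\CC\setminus h^-)\times\hat H^+)$ and continuous up to the boundary, the shores being distinguished.
\item\label{s2} There is a function $U$, holomorphic in $H^-\times H^-$ and continuous on $\Hb\times\Hb$, which equals $-iW/\zeta$ when $\xi_1$ or $\xi_2$ is real. The zeros of $\zeta$ having a real coordinate are excepted.
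\item\label{s3} $U$ has the additive crossing property: $[[U]_1]_2=0$ on $h^-\times h^-$.
\item\label{s4} For some real $s$, both $|W|$ and $|\zeta U|$ are at most $C(1+|\bxi|)^s$ in these domains.
\end{enumerate}
We have spelt out the continuity at the boundary. The growth condition is written in \cite{AS} along rays, with $s=-1-\mu$, and we take it to be uniform in the direction. Otherwise any solution could be multiplied by a transcendental entire function of $\xi_1$ that is bounded on each ray.

The edge conditions are not part of \textbf{SFP}. In the form given in \cite[Section 4.1]{AS} they read
\begin{equation}\label{eq:edge}
\lim_{\xi_2\to\pm\infty}[W]_1=0\quad(\xi_1\in h^-),\qquad \lim_{\xi_1\to\pm\infty}[W]_2=0\quad(\xi_2\in h^-).
\end{equation}

\subsection{A functional problem for a sector of any angle}

For $0<\theta<2\pi$ let $\Sigma_\theta=\{\bx:0<\arg\bx<\theta\}$. Its first and second edges have directions $e_1=(1,0)$ and $e_2=(\cos\theta,\sin\theta)$. The reflection $R$ in the bisector exchanges them, and acts on $\R^3$ leaving $x_3$ fixed.

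\begin{definition}
A function $W$ is \emph{admissible} if it is holomorphic, with polynomial growth, in some tube $|\Im\bxi|<\delta$. We then put $U=-iW/\zeta$. The space $\cS_\theta$ consists of the admissible $W$ for which the distribution $\FT^{-1}W$ vanishes outside $\overline{\Sigma_\theta}$ and $\FT^{-1}U$ vanishes in $\Sigma_\theta$.
\end{definition}

The two problems are related as follows; the proof is in Appendix~\ref{app:cross}.

\begin{proposition}\label{prop:cross}
A function solves \textup{\textbf{SFP}} if and only if it belongs to $\cS_{\pi/2}$ and satisfies \ref{s1} with polynomial growth.
\end{proposition}

\subsection{The wave field attached to a spectral function}

The \emph{field} of an admissible $W$ is
\begin{equation}\label{eq:field}
u(x)=\frac{-i}{4\pi^2}\int_{\R^2}\frac{W(\bxi)}{\zeta}\,e^{i\zeta x_3-i\bxi\cdot\bx}\,d\bxi,\qquad x_3>0.
\end{equation}
For a non-negative function $d$, we write
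\[
v\prec d\qquad\text{if}\qquad |v|\le C\min(1,d)^{-N}e^{-\delta r}\quad\text{for some }C,N,\delta>0.
\]
Thus $v\prec r$ allows a power singularity at the vertex only. An estimate holds \emph{near an edge} if it holds for all $r>0$ and all $\omega$ in a neighbourhood of the direction of that edge. The next lemma is proved in Appendix~\ref{app:field}.

\begin{lemma}\label{lem:field}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $W\mapsto u$ is a bijection from the admissible functions onto the solutions of $\Delta u+k^2u=0$ in $x_3>0$ with $u\prec x_3$.
\item $W\in\cS_\theta$ if and only if $u$ is smooth up to $x_3=0$ off $\partial\Sigma_\theta$ and
\begin{equation}\label{eq:bc}
u=0\ \text{ on }\Sigma_\theta,\qquad \partial_3u=0\ \text{ on }\R^2\setminus\overline{\Sigma_\theta}.
\end{equation}
In that case $u,\nabla u\prec\operatorname{dist}(x,\partial\Sigma_\theta)$.
\item For $\omega$ close to $(0,0,1)$, $\ \lim_{r\to\infty}re^{-ikr}u(r\omega)=-W(-k\omega_1,-k\omega_2)/(2\pi)$.
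\end{enumerate}
\end{lemma}

Exchanging the two conditions in \eqref{eq:bc} amounts to replacing $\theta$ by $2\pi-\theta$, so Neumann sectors are covered too.

\section{General solution of the functional problems}\label{sec:sol}

\subsection{The vertex Green's functions}

Consider the Laplace--Beltrami eigenvalue problem $-\tilde\Delta\phi=\nu(\nu+1)\phi$ on the hemisphere $\omega_3>0$, with $\phi\in H^1$ and with the conditions \eqref{eq:bc} on the equator. Let $0<\nu_1\le\nu_2\le\dots$ be its \emph{exponents}, and $\phi_j$ a real orthonormal basis of eigenfunctions. The relevant ODE is
\begin{equation}\label{eq:ode}
PT''+\tfrac12P'T'+\left(a+\tfrac14\nu(\nu+1)P\right)T=0,\qquad P(\beta)=\cos\beta+\cos\theta.
\end{equation}
It is a form of the Lam\'e equation, and for $\theta=\pi/2$ it is the minimal equation of \cite{AS}. Its singular points are real. Values of solutions on the real axis are taken as limits from above.

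\begin{proposition}\label{prop:lame}
Let $\theta\ne\pi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each integer $n\ge0$ there are exactly $n+1$ exponents in $(n,n+\frac12)$ if $\theta<\pi$, and in $(n+\frac12,n+1)$ if $\theta>\pi$. Of these, $\lceil n/2\rceil$ have eigenfunctions that are odd under $R$. There are no other exponents.
\item Every exponent is simple: $\nu_1<\nu_2<\cdots$.
\item With $\omega\cdot e_l=-\sin\alpha_l$, $|\alpha_l|\le\pi/2$, one has $\phi_j=T_j(\alpha_1+\alpha_2)\,T_j(\alpha_1-\alpha_2+\pi)$, where $T_j$ solves \eqref{eq:ode} with $\nu=\nu_j$ and some real $a$. The functions $T_j$ are linearly independent.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:ode}. The separation of variables goes back to \cite{KL}, and the confinement of the exponents to these intervals to \cite{ADL}. We know of no earlier proof of (ii).

\begin{proposition}\label{prop:green}
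Let $\theta\neq\pi$. The function
\begin{equation}\label{eq:uj}
u_j=\frac{-ik\,e^{i\pi\nu_j/2}}{2\sqrt{2\pi}}\;\frac{H^{(1)}_{\nu_j+1/2}(kr)}{\sqrt{kr}}\;\phi_j(\omega)
\end{equation}
is the field of some $W_j\in\cS_\theta$, and near $\bxi=0$
\begin{equation}\label{eq:Wj}
W_j=T_j(\alpha_1+\alpha_2)\,T_j(\alpha_1-\alpha_2+\pi),\qquad \bxi\cdot e_l=k\sin\alpha_l.
\end{equation}
A finite sum $\sum C_jW_j$ is $O((1+|\bxi|)^s)$ on $\R^2$ if and only if $C_j=0$ whenever $\nu_j>s$.
\end{proposition}

\begin{proof}
The function $u_j$ solves the Helmholtz equation, obeys \eqref{eq:bc}, and $u_j\prec r$. Also $re^{-ikr}u_j\to-\phi_j/(2\pi)$ as $r\to\infty$. Lemma~\ref{lem:field} and the identity theorem give the first two claims.

Let $d_l$ be the geodesic distance from $\omega$ to $e_l$. The function $\phi_j$ has bounded derivatives in the coordinates $\tau_l$ of \eqref{eq:metric}, so $|\nabla u_j|\le Cr^{-\nu_j-2}(\sin d_1\sin d_2)^{-1/2}$. The integral of this bound over the plane at height $x_3$ converges, because $\nu_j>0$, and equals $Cx_3^{-\nu_j}$ by homogeneity. Since $W_je^{i\zeta x_3}=\FT[\partial_3u_j(\cdot,x_3)]$, the choice $x_3=(1+|\bxi|)^{-1}$ gives $|W_j|\le C(1+|\bxi|)^{\nu_j}$.

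Conversely, let the sum be $O((1+|\bxi|)^s)$, and let $\nu_J$ be the largest exponent present. By \eqref{eq:im} and \eqref{eq:field}, its field $u$ is $O(x_3^{-1-\max(s,0)})$ for $x_3\le1$. But $r^{\nu_J+1}u(r\omega)$ tends to a non-zero multiple of $\phi_J(\omega)$ as $r\to0$. Hence $0<\nu_J\le\max(s,0)$, that is, $\nu_J\le s$.
\end{proof}

The denominator $2\sqrt{2\pi}$ in \eqref{eq:uj} replaces the $\pi\sqrt{2\pi}$ printed in the arXiv version of \cite[Theorem 4.1]{AS}. It can be checked with $W=1$ and $\nu=0$, for which $u=-e^{ikr}/(2\pi r)$.

\subsection{Edge sources on a half-plane}

Three rings of functions of $\xi_1$, $\cA^-\subset\cB\subset\cA$, will describe the sources.
\begin{itemize}
\item $\cA$ consists of the functions holomorphic, with polynomial growth, in some strip about $\R$.
\item $\cB$ consists of those that also extend holomorphically to $H^-$ and continuously to $\Hb$, with polynomial growth.
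\item $\cA^-$ consists of those that extend holomorphically to the whole lower half-plane, with polynomial growth.
\end{itemize}
By Morera's theorem, $\cA^-$ is the set of elements of $\cB$ with no jump across $h^-$. By the Paley--Wiener theorem, it is also the set of elements of $\cA$ whose inverse transform vanishes for $x_1>0$.

Let $f\in\cA[\xi_2]$ be a polynomial in $\xi_2$ with coefficients in $\cA$. Let $p$ be the polynomial part of the expansion of $(1+\kappa/\xi_2)^{-1/2}f$ at $\xi_2=\infty$, and define
\[
W_f=\gamma_+\,p,
\]
with field $u_f$. The map $f\mapsto p$ is triangular, with ones on the diagonal and entries polynomial in $\kappa\in\cB$. It is therefore a bijection of $\cA[\xi_2]$, and also of $\cB[\xi_2]$. By construction,
\begin{equation}\label{eq:Wf}
W_f=\xi_2^{1/2}f+O\big((1+|\xi_1|)^N|\xi_2|^{-1/2}\big)\qquad\text{for }|\xi_2|\ge2(1+|\kappa|),\ \Im\xi_2\ge0.
\end{equation}
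This holds for real $\xi_1$, and for all $\xi_1\in\Hb$ if $f\in\cB[\xi_2]$.

\begin{lemma}\label{lem:half}
$\cS_\pi=\{W_f:f\in\cA[\xi_2]\}$. Moreover, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f\in\cA^-[\xi_2]$;
\item $u_f\prec r$ near the first edge;
\item $u_f$ is bounded in a neighbourhood of each point $(x_1,0,0)$ with $x_1>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $W\in\cS_\pi$ means that, for $\xi_1$ in a thin strip, $W$ extends to the upper and $U$ to the lower $\xi_2$ half-plane, with polynomial growth. Then $W/\gamma_+=i\gamma_-U$ is entire in $\xi_2$, hence a polynomial of bounded degree. Its coefficients lie in $\cA$, by interpolation at fixed real points. Conversely, every $W_f$ has these extensions.

(a)$\Rightarrow$(b). Let $x_1,x_3>0$, and move the $\xi_1$ contour of \eqref{eq:field} on to the shores of $h^-$. This is allowed because, for fixed real $\xi_2$, the factor $e^{i\zeta x_3-i\xi_1x_1}$ decays exponentially in $\Hb$. Consider the jump of $W_fe^{i\zeta x_3}/\zeta$ at $\xi_1=-\kappa(t)$. For $|\xi_2|\ge2(1+t)$ neither $\zeta$ nor $f$ jumps, so by \eqref{eq:Wf} it is $O((1+t)^N|\xi_2|^{-3/2})$. For the remaining $\xi_2$ it is $O\big((1+t)^N\big||\xi_2|-t\big|^{-1/2}\big)$, since $W_f/\zeta=p/\gamma_-$. By \eqref{eq:im},
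\[
|u_f|\le C\int_0^\infty(1+t)^Ne^{-c(1+t)x_1}\,dt.
\]
This gives (b), because $x_1\ge r/2$ near the edge. Clearly (b) implies (c).

(c)$\Rightarrow$(a). Let $f_n\xi_2^n$ be the leading term of $f$, and so of $p$. For $\psi\in C_c^\infty(0,\infty)$ put $\check\psi(z)=\int\psi(y)e^{-izy}dy$. The substitution $\xi_2=y/x_3$ gives
\[
x_3^{n+1/2}\int u_f(x_1,0,x_3)\psi(x_1)\,dx_1=\frac{-i}{4\pi^2}\iint\frac{x_3^n\,p(\xi_1,y/x_3)}{\sqrt{x_3\kappa-y}}\,e^{i\zeta x_3}\check\psi(\xi_1)\,dy\,d\xi_1.
\]
By \eqref{eq:im}, $|x_3\kappa-y|\ge c|y|$ and $|e^{i\zeta x_3}|\le e^{-c|y|}$. By dominated convergence the right side tends, as $x_3\to0$, to
\[
\frac{-i}{4\pi^2}\,\big((-1)^n-i\big)\,\Gamma(n+\tfrac12)\int f_n\check\psi\,d\xi_1.
\]
The left side tends to zero by (c). Hence $f_n\in\cA^-$. We may now subtract $f_n\xi_2^n$ from $f$, since (a) implies (c), and conclude by induction on $n$.
\end{proof}

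The last limit shows the meaning of $f$. The inverse transform of $f_n$ is, up to a constant, the amplitude of a singularity of order $n+\frac12$ along the edge.

\subsection{Passing from the half-plane to a sector}

A \emph{weak solution} of $(\Delta+k^2)v=-F$ for $\Sigma_\theta$ is a function that lies in $H^1$ of every half-shell $\{0<r_0<r<r_1,\ x_3>0\}$, vanishes on $\Sigma_\theta$, and satisfies
\[
\int(\nabla v\cdot\nabla\bar\psi-k^2v\bar\psi)=\int F\bar\psi
\]
for all $\psi\in H^1$ that vanish on $\Sigma_\theta$ and outside some half-shell. The following is proved in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:weak}
Let $0<\theta<2\pi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the field $u$ of $W\in\cS_\theta$ satisfies $u\prec r$, it is a weak solution with $F=0$.
\item For every measurable $F\prec r$ there is a weak solution $v\prec r$.
\end{enumerate}
\end{lemma}

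\begin{lemma}\label{lem:transfer}
Let $\theta,\theta'\in(0,2\pi)$, and let $W\in\cS_\theta$ have field $u$. There is $W'\in\cS_{\theta'}$ whose field satisfies $u'-u\prec r$ near the first edge, and $u'\prec r$ near the second edge of $\Sigma_{\theta'}$.
\end{lemma}

\begin{proof}
Take a closed spherical cap about $e_1$ that avoids the second edges of both sectors. The sectors coincide in the cone over this cap. Let $\chi(\omega)$ be smooth, even in $\omega_3$, supported in the cap and equal to $1$ around $e_1$. Then $\chi u$ obeys \eqref{eq:bc} for $\Sigma_{\theta'}$. On the support of $\nabla\chi$ the distance to $\partial\Sigma_\theta$ is at least $cr$, so Lemma~\ref{lem:field}(ii) gives
\[
F=(\Delta+k^2)(\chi u)=2\nabla\chi\cdot\nabla u+u\Delta\chi\prec r.
\]
Take $v$ from Lemma~\ref{lem:weak}(ii) for $\Sigma_{\theta'}$, and put $u'=\chi u+v$. Off the edges, $u'$ solves the homogeneous problem weakly, hence smoothly, by odd or even reflection. Since $u'\prec x_3$, Lemma~\ref{lem:field} provides $W'$.
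\end{proof}

\begin{theorem}\label{th:sector}
Let $0<\theta<2\pi$, $\theta\ne\pi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $W\in\cS_\theta$ there are $f^{(1)},f^{(2)}\in\cA[\xi_2]$, unique modulo $\cA^-[\xi_2]$, such that
\[
u-u_{f^{(1)}}\prec r\quad\text{and}\quad u\circ R-u_{f^{(2)}}\prec r\qquad\text{near the first edge.}
\]
Their classes are called the \emph{edge sources} of $W$.
\item Every pair of classes is the pair of edge sources of some $W\in\cS_\theta$.
\item The following are equivalent: both edge sources vanish; $u$ is locally bounded at the edges, away from the vertex; $W$ is a finite linear combination of the $W_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{lem:transfer} with $\theta'=\pi$ to $W$ and to $W\circ R$. Existence and uniqueness then follow from Lemma~\ref{lem:half}.

(ii) Lemma~\ref{lem:transfer}, applied to $W_f\in\cS_\pi$, gives an element of $\cS_\theta$ with sources $(f,0)$. Its reflection has sources $(0,f)$. Sums of such elements give all pairs.

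(iii) The first two conditions are equivalent by Lemma~\ref{lem:half}, and the third implies the second. Suppose that the sources vanish. Then $u\prec r$ near both edges by Lemma~\ref{lem:half}, and elsewhere by Lemma~\ref{lem:field}(ii). So $u$ is a weak solution. Testing with $\psi(r)\phi_j(\omega)$ shows that $c_j(r)=\int u(r\omega)\phi_j(\omega)\,d\omega$ satisfies
\[
r^2c_j''+2rc_j'+\big(k^2r^2-\nu_j(\nu_j+1)\big)c_j=0.
\]
As $c_j$ decays at infinity, it is a multiple of $r^{-1/2}H^{(1)}_{\nu_j+1/2}(kr)$, which has exact order $r^{-\nu_j-1}$ at zero. But $|c_j|\le Cr^{-N}$ for $r\le1$, with $N$ independent of $j$. Thus only finitely many $c_j$ are non-zero. By completeness of the $\phi_j$, the field $u$ is a finite combination of the $u_j$.
\end{proof}

\subsection{Return to additive crossing}

It remains to decide which elements of $\cS_{\pi/2}$ satisfy \ref{s1}. The next lemma, proved in Appendix~\ref{app:cont}, shows that only the edge sources can obstruct the continuation.

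\begin{lemma}\label{lem:cont}
Let $W$ be admissible, with $\FT^{-1}W$ supported in $x_2\ge0$. Suppose that $u\prec x_1$ in the region $x_1>0$, and that $u\to0$ as $x_3\to0$ when $x_1,x_2>0$. Then $W$ extends holomorphically to $H^-\times\hat H^+$ and continuously to $\Hb\times\{\Im\xi_2\ge0\}$, with polynomial growth. For each $\xi_1\in h^-$, $[W]_1=O(|\xi_2|^{-1/2})$ as $\xi_2\to\infty$ in $\Im\xi_2\ge0$.
\end{lemma}

\begin{theorem}\label{th:SFP}
The solutions of \textup{\textbf{SFP}} are exactly the elements of $\cS_{\pi/2}$ whose edge sources have coefficients in $\cB$. Thus the sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\bigoplus_{j\ge1}\CC W_j\longrightarrow\{\text{solutions of \textup{\textbf{SFP}}}\}\longrightarrow\big(\cB[\xi_2]/\cA^-[\xi_2]\big)^2\longrightarrow0
\end{equation}
is exact. The sources can be read from the jumps of $W$: for $\xi_1\in h^-$,
\begin{equation}\label{eq:jump}
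[W]_1=\xi_2^{1/2}\,[f^{(1)}]_1+O(|\xi_2|^{-1/2})\qquad\text{as }\xi_2\to\infty,\ \Im\xi_2\ge0,
\end{equation}
and $W(\xi_2,\xi_1)$ is related to $f^{(2)}$ in the same way.
\end{theorem}

\begin{proof}
Let $W\in\cS_{\pi/2}$ and $f=f^{(1)}$. Near the first edge, $u-u_f\prec r$. In the rest of the region $x_1>0$, the distances to the $x_1$ and $x_2$ axes are at least $cx_1$, and Lemma~\ref{lem:field}(ii) applies to both $u$ and $u_f$. Hence $u-u_f\prec x_1$ throughout $x_1>0$. The other hypotheses of Lemma~\ref{lem:cont} hold for $W$ and $W_f$ separately. So $W-W_f$ has the extension described in that lemma.

It follows that $W$ has such an extension if and only if $W_f=\gamma_+p$ does. This is certainly so when $f\in\cB[\xi_2]$. Conversely, if $W_f$ extends, evaluate it at $\xi_2=i,2i,\dots$, where $|\gamma_+|\ge1$. Interpolation gives $p\in\cB[\xi_2]$, and hence $f\in\cB[\xi_2]$.

The same argument applies to $W(\xi_2,\xi_1)$. By the Paley--Wiener theorem, $W$ is already holomorphic with polynomial growth for $\Im\xi_1,\Im\xi_2>-\delta$. Therefore \ref{s1} holds with polynomial growth exactly when both sources have coefficients in $\cB$. Proposition~\ref{prop:cross} gives the first claim, and Theorem~\ref{th:sector} gives \eqref{eq:exact}. Finally, \eqref{eq:jump} follows from \eqref{eq:Wf} and the last assertion of Lemma~\ref{lem:cont}.
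\end{proof}

For example, the functions $(\xi_1+k)^\lambda$, $0<\lambda<1$, cut along $h^-$, belong to $\cB$ and are independent modulo $\cA^-$. So \textbf{SFP} has a continuum of independent solutions besides the $W_j$.

\section{Interpretation of the solutions}\label{sec:int}

In this section $\theta=\pi/2$.

\subsection{Completeness under the edge conditions}

\begin{theorem}\label{th:complete}
Let $s\in\R$. A function $W$ solves \textup{\textbf{SFP}} with exponent $s$ in \ref{s4}, and obeys the edge conditions \eqref{eq:edge}, if and only if
\[
W=\sum_{\nu_j\le s}C_j\,T_j(\alpha_1+\alpha_2)\,T_j(\alpha_1-\alpha_2+\pi),\qquad\xi_l=k\sin\alpha_l.
\]
The constants $C_j$ are unique, and the field is $\sum C_ju_j$, with $u_j$ given by \eqref{eq:uj}. The dimension of this space is zero for $s<\nu_1$ and rises by one at each $\nu_j$. It equals $(n+1)(n+2)/2$ when $n+\frac12\le s\le n+1$, $n=0,1,2,\dots$
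\end{theorem}

\begin{proof}
Since $[f^{(1)}]_1$ is a polynomial in $\xi_2$, \eqref{eq:jump} shows that \eqref{eq:edge} holds exactly when the sources have no jumps, that is, when they lie in $\cA^-[\xi_2]$. By Theorem~\ref{th:SFP} this means that $W$ is a finite sum of the $W_j$. By Proposition~\ref{prop:green} only exponents $\nu_j\le s$ occur. The $W_j$ are independent because the $\phi_j$ are, and Proposition~\ref{prop:lame} counts them.

It remains to check that $W_j$ satisfies \ref{s4} with $s=\nu_j$ at complex points too. Let $\Gamma_\alpha$ be the curve
\[
\tan\Re\alpha=-\cot(\arg k)\tanh\Im\alpha,\qquad|\Re\alpha|<\pi/2,
\]
on which $k\sin\alpha$ is real. The map $\alpha\mapsto k\sin\alpha$ takes the strip $\Gamma_\alpha+(-\frac\pi2,\frac\pi2)$ conformally onto $\CC\setminus(h^+\cup h^-)$ \cite[Section 3.1]{AS}. The curve is the graph of an odd bounded function of $\Im\alpha$. Hence, for $\alpha_1,\alpha_2$ in the strip, $\alpha_1\pm\alpha_2$ have bounded real parts, and lie in $(-\pi,\pi)$ when they are real.

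By Appendix~\ref{app:sep}, $T_j$ is regular at $\pi/2$ and $3\pi/2$, and is a square root times a regular function at $-\pi/2$. So $T_j^2$ is holomorphic in the two half-planes joined along $(-\pi,2\pi)$. The square of \eqref{eq:Wj} is thus holomorphic on the product of the two strips. By the identity theorem it equals $W_j^2$, or $-\zeta^2U^2$, on dense parts of the domains in \ref{s4}. For bounded $\Re\beta$, \eqref{eq:floquet} and the symmetry $\beta\to-\beta$ of \eqref{eq:ode} give $|T_j(\beta)|\le Ce^{\nu_j|\Im\beta|/2}$. Finally,
\[
|\Im(\alpha_1+\alpha_2)|+|\Im(\alpha_1-\alpha_2)|=2\max_l|\Im\alpha_l|,\qquad e^{|\Im\alpha_l|}\le C(1+|\xi_l|),
\]
which yields the bound $C(1+|\bxi|)^{\nu_j}$.
\end{proof}

\subsection{Separated solutions and minimal equations}

\begin{proposition}\label{prop:product}
Let $W\ne0$ solve \textup{\textbf{SFP}} and have the form $\Theta(\alpha_1+\alpha_2)\Psi(\alpha_1-\alpha_2)$ near the origin. If $W$ obeys \eqref{eq:edge}, it is a multiple of a single $W_j$, and $\Theta$ solves the minimal equation \eqref{eq:ode}.
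\end{proposition}

\begin{proof}
By Theorem~\ref{th:complete}, $\Theta(\beta)\Psi(\beta')=\sum C_jT_j(\beta)T_j(\beta'+\pi)$ for small $\beta,\beta'$. The $T_j$ are linearly independent, so the rank of the right side, as a tensor, is the number of non-zero $C_j$. The left side has rank one.
\end{proof}

\begin{remark}
The stencil formulation of \cite{AS} includes the condition $T(2\pi-\beta)=T(\beta)$, which makes $W$ symmetric in $\xi_1$ and $\xi_2$. In \cite[Appendix C.3]{AS} this condition is checked by putting $\beta=\pi$, which presupposes $T(\pi)\ne0$. By Proposition~\ref{prop:lame}, $\lceil n/2\rceil$ of the $n+1$ exponents in $(n,n+\frac12)$ have $T_j(2\pi-\beta)=-T_j(\beta)$ instead. The corresponding antisymmetric solutions are needed in Theorem~\ref{th:complete}.
\end{remark}

\section{Conclusion}

The exact sequence \eqref{eq:exact} plays the part of Liouville's theorem for the quarter-plane. A solution of \textbf{SFP} is specified by finitely many functions of one variable on each edge and finitely many constants at the vertex, and there are no compatibility conditions between these data. The edge conditions remove the functions and leave one Lam\'e product for each exponent.

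The same structure holds for every sector. For angles other than $\pi/2$, however, we have posed the problem through supports and have not sought an additive crossing formulation. The solutions with non-zero sources are obtained in the form $\chi u_f+v$, and we have not determined their optimal rates of growth.

\appendix

\section{Fourier integrals and analytical continuation}

\subsection{Proof of Lemma \ref{lem:field}}\label{app:field}

(i) Shifting the plane of integration in \eqref{eq:field} by $-i\delta\bx/|\bx|$ and using \eqref{eq:im} gives $u\prec x_3$. Conversely, let $u\prec x_3$ solve the Helmholtz equation. Then $\FT[u(\cdot,x_3)]$ is holomorphic in a thin tube, is annihilated by $\partial_3^2+\zeta^2$, and is bounded as $x_3\to\infty$. So it equals $Ue^{i\zeta x_3}$ for a unique holomorphic $U$. The choice $x_3=(1+|\bxi|)^{-1}$ shows that $U$ has polynomial growth.

(ii) As $x_3\to0$, $u$ and $\partial_3u$ tend in the sense of distributions to $u^0=\FT^{-1}U$ and $w=\FT^{-1}W$. Thus \eqref{eq:bc} implies $W\in\cS_\theta$. For the converse, Weyl's formula $\FT[e^{ikr}/r]=2\pi ie^{i\zeta x_3}/\zeta$ gives
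\begin{equation}\label{eq:layer}
u=-\frac1{2\pi}\,w*\frac{e^{ikr}}r=-\frac1{2\pi}\,u^0*\partial_3\frac{e^{ikr}}r,
\end{equation}
with convolution in $\bx$. Each of $w$ and $u^0$ has the form $(1-\Delta)^mg$, with $g$ continuous and exponentially decaying. To see this, divide its transform by $(1+\xi_1^2+\xi_2^2)^m$.

If $W\in\cS_\theta$ and $d=\operatorname{dist}(x,\partial\Sigma_\theta)$, one of these two distributions is supported at distance at least $d$ from $x$. In the corresponding formula \eqref{eq:layer}, cut off the kernel smoothly within distance $\min(1,d)/2$ of $x$, and transfer $(1-\Delta)^m$ to it. This gives the smoothness and $u,\nabla u\prec d$. The support conditions then become \eqref{eq:bc}.

(iii) Use the first formula \eqref{eq:layer}, with $(1-\Delta)^m$ transferred to the kernel. For $y$ in the plane, $re^{-ikr}e^{ik|x-y|}/|x-y|$ tends to $e^{-ik\omega\cdot y}$ with all its $y$-derivatives. Each derivative is at most $Ce^{(\Im k)\,\omega\cdot y}$ for $r\ge1$, because $|x-y|\ge\max(r-\omega\cdot y,\,r\omega_3)$. Dominated convergence applies when $\omega_1,\omega_2$ are small. \qed

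\subsection{Proof of Proposition \ref{prop:cross}}\label{app:cross}

Let $W$ solve \textbf{SFP}. It is holomorphic for $\Im\bxi$ in $\{y_1>0,\,y_2>-c\}\cup\{y_1>-c,\,y_2>0\}$. Bochner's theorem states that a function holomorphic in a connected tube extends to its convex hull \cite[Theorem 2.5.10]{Hor}. The extension takes no new values, so it preserves bounds. Applied to $W/\prod_l(\xi_l+i+ic)^N$, this shows that $W$ is admissible. By the Paley--Wiener theorem, $\FT^{-1}W$ is supported in the closed quadrant.

Let $\psi_1,\psi_2\in C_c^\infty(0,\infty)$. The transforms $\check\psi_l$, defined in the proof of Lemma~\ref{lem:half}, decay rapidly in the closed lower half-plane. Deforming the $\xi_1$ contour gives, up to orientation,
\[
\int_{\R^2}U\,\check\psi_1(\xi_1)\check\psi_2(\xi_2)\,d\bxi=\int_{h^-}\check\psi_1(\xi_1)\int_\R[U]_1\,\check\psi_2(\xi_2)\,d\xi_2\,d\xi_1.
\]
Fubini's theorem applies because $|[U]_1|\le C(1+|\bxi|)^s|t^2-\xi_2^2|^{-1/2}$ at $\xi_1=-\kappa(t)$. By \ref{s2}, \ref{s3} and Morera's theorem, $[U]_1$ is holomorphic in the whole lower $\xi_2$ half-plane, where it obeys the same bound. So the inner integral vanishes for $t>0$, and $W\in\cS_{\pi/2}$.

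Conversely, let $W\in\cS_{\pi/2}$ satisfy \ref{s1} with polynomial growth. Put $\rho(z)=(1+iz)^{-M}$, with $M$ a large integer. Multiplication by $\rho(\xi_1)$ corresponds in physical space to
\begin{equation}\label{eq:smooth}
u\longmapsto u_M=\frac1{(M-1)!}\int_0^\infty y^{M-1}e^{-y}\,u(x_1+y,x_2,x_3)\,dy.
\end{equation}
Hence $Z=\rho(\xi_1)\rho(\xi_2)U$ is the transform of a continuous, exponentially decaying function that vanishes in the first quadrant. Restricting that function to the other three quadrants gives
\begin{equation}\label{eq:three}
Z=Z_{+-}+Z_{-+}+Z_{--},
\end{equation}
where each term is bounded and holomorphic on the indicated product of closed half-planes.

For real $\xi_2$, the formula $Z_{+-}=Z-Z_{-+}-Z_{--}$ and \ref{s1} continue $Z_{+-}$ to $\xi_1\in H^-$. The continuation is bounded in $\xi_2$, locally uniformly for $\xi_1\in H^-\cup\R$. The integrals $\int Z_{+-}\check\psi_2\,d\xi_2$ vanish for real $\xi_1$, hence for all $\xi_1\in H^-$. Therefore the Poisson integral in $\xi_2$ extends $Z_{+-}$ holomorphically to $\xi_1\in H^-$, $\Im\xi_2<0$, continuously up to real $\xi_1$ and $\xi_2$.

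Now consider
\[
(1+i\xi_2)^{-2}\zeta^2Z_{+-}\qquad\text{and}\qquad(1+i\xi_2)^{-2}\zeta^2Z_{+-}^2.
\]
Both are bounded and holomorphic in $\Im\xi_2<0$, so they are the Poisson integrals of their boundary values. Since $\zeta U=-iW$, those boundary values are continuous on $\Hb\times\R$ and bounded by $C(1+|\xi_1|)^N$. The first function shows that $Z_{+-}$ is continuous up to the shores $\xi_1=-\kappa(t)$, except at $\xi_2=\pm t$. The second shows that $|\zeta Z_{+-}|$ has polynomial growth.

The term $Z_{-+}$ is treated symmetrically, so \eqref{eq:three} defines $U$ on $\Hb\times\Hb$. When one variable is real it agrees with $-iW/\zeta$, by uniqueness of continuation in the other. This proves \ref{s2} and \ref{s4}. Each term of \eqref{eq:three} jumps in at most one variable, which gives \ref{s3}. \qed

\subsection{Proof of Lemma \ref{lem:cont}}\label{app:cont}

Neither the hypotheses nor the conclusion is affected if $W$ is replaced by $\rho(\xi_1)W$. By \eqref{eq:smooth} and the identity $\partial_1u_M=u_M-u_{M-1}$, we may therefore assume that $u$ and $\partial_1u$ are $O(e^{-\delta r})$ in $x_1\ge0$. We may also assume that $W$ and $U$ decay like $|\xi_1|^{-3}$, with constants polynomial in $\xi_2$.

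Split $W=W_++W_-$ and $U=U_++U_-$ by Cauchy integrals in $\xi_1$, the plus parts corresponding to $x_1>0$. By the support hypothesis, $W_\pm$ extend to $\Im\xi_2\ge0$ with polynomial growth. The part $W_-$ is holomorphic with polynomial growth for $\Im\xi_1\le0\le\Im\xi_2$, so only $W_+$ needs attention.

For real $\bxi$, the function $V=\int_{x_1>0}ue^{i\bxi\cdot\bx}d\bx$ satisfies
\[
(\partial_3^2+\zeta^2)V=\int_\R(\partial_1u-i\xi_1u)(0,x_2,x_3)\,e^{i\xi_2x_2}dx_2,
\]
and $V\to U_+$, $\partial_3V\to W_+$ as $x_3\to0$. Multiplying by $e^{i\zeta x_3}$ and integrating gives
\[
i\zeta U_+-W_+=G,\qquad G(\xi_2)=\int_0^\infty\!\!\int_\R(\partial_1u-i\xi_1u)(0,x_2,x_3)\,e^{i\xi_2x_2+i\zeta x_3}\,dx_2\,dx_3.
\]
The function $U_+$ is the transform of a function that is $O(e^{-\delta r})$ and supported in $x_2\le0$. It is thus bounded and holomorphic for $\Im\xi_2\le0$, and $O(|\xi_2|^{-1})$ as $\xi_2\to-i\infty$. For real $\xi_1$, the function $G/\gamma_+$ is holomorphic and $O(|\xi_2|^{-3/2})$ in a strip. Apply the Wiener--Hopf argument to $i\gamma_-U_+-W_+/\gamma_+=G/\gamma_+$. The resulting polynomial tends to zero at $-i\infty$, so it vanishes, and
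\begin{equation}\label{eq:cauchy}
W_+=-\frac{\gamma_+(\xi_2)}{2\pi i}\int_\R\frac{G(\eta)\,d\eta}{\gamma_+(\eta)(\eta-\xi_2)},\qquad\Im\xi_2>0.
\end{equation}
The right side is holomorphic for $\xi_1\in H^-$ and provides the continuation.

We next approach the boundary. For $\xi_1\in\Hb$ and real $\eta,\eta'$, the inequality $\Im\zeta\ge0$ gives
\[
|G(\eta)|\le C(1+|\xi_1|),\qquad|G(\eta)-G(\eta')|\le C(1+|\xi_1|)\big(|\eta-\eta'|+|\zeta(\xi_1,\eta)-\zeta(\xi_1,\eta')|\big).
\]
So $G$ is locally H\"older of order $\frac12$, with constants of polynomial growth. With $\eta_0=\Re\xi_2$, the residue theorem turns \eqref{eq:cauchy} into
\[
W_+=-G(\eta_0)-\frac1{2\pi i}\int_\R\frac{\gamma_+(\xi_2)}{\gamma_+(\eta)}\,\frac{G(\eta)-G(\eta_0)}{\eta-\xi_2}\,d\eta.
\]
Since $|\gamma_+(\xi_2)|\le|\gamma_+(\eta)|+|\eta-\xi_2|^{1/2}$, the integrand is at most $C(1+|\bxi|)^N$ times
\[
|\eta-\xi_2|^{-1/2}+|\eta+\kappa|^{-1/2}\quad\text{if }|\eta-\xi_2|\le1,\qquad|\eta+\kappa|^{-1/2}|\eta-\xi_2|^{-1}\quad\text{otherwise}.
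\]
These majorants have bounded integrals. While $\bxi$ stays bounded they are uniformly integrable, with uniformly small tails. This gives polynomial growth and, by Vitali's theorem, continuity on $\Hb\times\{\Im\xi_2\ge0\}$.

Finally, fix $\xi_1$ on a shore. Then $G/\gamma_+$ is integrable. For large $|\Re\eta|$ it is holomorphic and $O(|\eta|^{-3/2})$ in a strip of fixed width. After indenting the contour below $\xi_2$ if necessary, the integral in \eqref{eq:cauchy} is $O(|\xi_2|^{-1})$. Hence $[W]_1=[W_+]_1=O(|\xi_2|^{-1/2})$. \qed

\section{Weak solutions with a power singularity at the vertex}\label{app:weak}

We prove Lemma~\ref{lem:weak}.

(i) Take logarithmic cut-offs $0\le\chi_\varepsilon\le1$ that vanish around the edges and tend to $1$ elsewhere, with $\|\nabla\chi_\varepsilon\|_{L^2}\to0$ on each half-shell. Test the equation with $\chi_\varepsilon^2\psi(r)^2\bar u$, where $\psi\in C_c^\infty(0,\infty)$ is real. Since $u$ is bounded on half-shells, this bounds $\|\chi_\varepsilon\psi\nabla u\|_{L^2}$ independently of $\varepsilon$. So $u$ is in $H^1$ on half-shells. Next test with $\chi_\varepsilon$ times a bounded test function and let $\varepsilon\to0$. This proves the weak identity for bounded test functions, which are dense.

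(ii) Put $m(r)=(r/(1+r))^Me^{\delta r}$, with $M$ so large and $\delta$ so small that $mF\in L^2$. The vector $g=\nabla m/m$ satisfies $|g|\le M/r+\delta$. Let $X$ be the closed subspace of $H^1(x_3>0)$ of functions that vanish on $\Sigma_\theta$ and are orthogonal to $\phi_1,\dots,\phi_J$ on almost every hemisphere $r=\text{const}$. For $z\in X$ we have $\|z/r\|\le\nu_{J+1}^{-1}\|\nabla z\|$, so
\[
\|gz\|\le(M/\nu_{J+1}+\delta)\,\|z\|_{H^1}.
\]
Consider on $X$ the form
\[
\mathfrak b(z,\psi)=\int\big((\nabla z-gz)\cdot(\nabla\bar\psi+g\bar\psi)-k^2z\bar\psi\big).
\]
For $g=0$ one has $\Re\big(ik^{-1}\mathfrak b(z,z)\big)=\Im k\,(|k|^{-2}\|\nabla z\|^2+\|z\|^2)$. Thus $ik^{-1}\mathfrak b$ is bounded and coercive once $\delta$ is small and $J$ is large. The Lax--Milgram lemma gives $z\in X$ with $\mathfrak b(z,\psi)=\int mF\bar\psi$ for all $\psi\in X$.

Let $F_j(r)=\int F(r\omega)\phi_j\,d\omega$. Different angular modes are orthogonal both in $L^2$ and for the Dirichlet integral. Hence $z/m$ is a weak solution with forcing $F-\sum_{j\le J}F_j\phi_j$. The remaining modes are found by variation of constants. With the spherical Bessel and Hankel functions $\mathsf j=\mathsf j_{\nu_j}$ and $\mathsf h=\mathsf h^{(1)}_{\nu_j}$, put
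\[
v_j(r)=ik\,\mathsf h(kr)\int_1^r\mathsf j(ky)F_j(y)\,y^2dy+ik\,\mathsf j(kr)\int_r^\infty\mathsf h(ky)F_j(y)\,y^2dy.
\]
The functions $\mathsf j(kr)$ and $\mathsf h(kr)$ behave like powers at zero, and are respectively $O(e^{\pm r\Im k}/r)$ at infinity. So $v_j\prec r$. Thus $v=z/m+\sum_{j\le J}v_j\phi_j$ is a weak solution, and $mv\in L^2$ after increasing $M$ and decreasing $\delta$.

For the pointwise bound, extend $v$ and $F$ evenly in $x_3$. Test with $\psi v/(|v|^2+\varepsilon^2)^{1/2}$, where $\psi\ge0$; this function vanishes on $\Sigma_\theta$. Letting $\varepsilon\to0$ gives Kato's inequality $\Delta|v|\ge-|k|^2|v|-|F|$ in $\R^3\setminus\{0\}$. The local maximum estimate for subsolutions \cite[Theorem 8.17]{GT}, on the ball $B$ of radius $\ell=\min(1,r)/2$ about $x$, reads
\[
|v(x)|\le C\big(\ell^{-3/2}\|v\|_{L^2(B)}+\ell^2\sup\nolimits_B|F|\big).
\]
Hence $v\prec r$. \qed

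\section{Proofs related to the Lam\'e equation}\label{app:ode}

This appendix proves Proposition~\ref{prop:lame}.

\subsection{Location of the exponents}

Allow also $\theta=0$ and $\theta=2\pi$, the pure Neumann and pure Dirichlet problems. For $\theta=0,\pi,2\pi$ the exponents are respectively $n$, $n+\frac12$, $n+1$, with $n\ge0$. In each case the multiplicity is $n+1$, and the subspace odd under $R$ has dimension $\lceil n/2\rceil$. Indeed, for $\theta=0$ and $2\pi$ the eigenfunctions are the spherical harmonics that are respectively even and odd in $x_3$. For $\theta=\pi$, in polar angles $(\vartheta,\varphi)$ about the $x_1$ axis, they are
\[
(\sin\vartheta)^{m+1/2}\,C_l^{(m+1)}(\cos\vartheta)\,\sin\big((m+\tfrac12)\varphi\big),\qquad l+m=n,
\]
where $C_l^{(m+1)}$ is a Gegenbauer polynomial, of parity $(-1)^l$.

Place the Dirichlet arcs about a common bisector. By the min--max principle, the $j$th eigenvalue in each parity class is non-decreasing in $\theta$. Suppose that it is the same for $\theta<\theta'$. The span of the first $j$ eigenfunctions for $\theta'$ contains some $\phi\ne0$ orthogonal to the first $j-1$ for $\theta$. Its Rayleigh quotient is at most the common eigenvalue, so $\phi$ is an eigenfunction for $\theta$. It has zero Cauchy data on an open arc, and therefore vanishes identically. This contradiction shows that the increase is strict, which proves (i).

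\subsection{Separation of variables}\label{app:sep}

Let $\sigma=|\pi-\theta|$, $\beta_1=\alpha_1+\alpha_2$ and $\beta_2=\alpha_1-\alpha_2+\pi$. The geodesic distance from $\omega$ to $e_l$ is $d_l=\alpha_l+\pi/2$. Thus $(\beta_1,\beta_2)$ maps the open hemisphere onto $(-\sigma,\sigma)\times(\sigma,2\pi-\sigma)$, and the side $\beta_1=-\sigma$ is the shorter arc joining $e_1$ to $e_2$. The cosine rule
\[
\cos\theta=\cos d_1\cos d_2+\sin d_1\sin d_2\;\nabla d_1\cdot\nabla d_2
\]
shows that the metric is
\begin{equation}\label{eq:metric}
\tfrac14\big(P(\beta_1)-P(\beta_2)\big)(d\tau_1^2+d\tau_2^2),\qquad d\tau_l=\frac{d\beta_l}{\sqrt{|P(\beta_l)|}},
\end{equation}
where $P(\beta_1)-P(\beta_2)=2\sin d_1\sin d_2$. The $\tau_l$ range over finite intervals, and the Dirichlet integral is conformally invariant. With $b=\nu(\nu+1)/4$, the eigenspace of $\nu$ is therefore the kernel of the sum of the two regular Sturm--Liouville operators
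\[
-\partial_{\tau_1}^2-bP(\beta_1)\qquad\text{and}\qquad-\partial_{\tau_2}^2+bP(\beta_2).
\]
This kernel is spanned by products of their eigenfunctions with opposite eigenvalues $a$ and $-a$. There is at most one such product for each $a$, up to a constant, and both of its factors solve \eqref{eq:ode}.

At a zero of $P$, equation \eqref{eq:ode} has exponents $0$ and $\frac12$. Call a solution \emph{regular} there if it is holomorphic, and \emph{branched} if it is $\sqrt P$ times a holomorphic function. These two types correspond to the Neumann and Dirichlet conditions in $\tau_l$. The two factors have the same type at the common endpoint $\sigma$. Hence they are multiples of the boundary values of one solution $T$, holomorphic in $\Im\beta>0$. After scaling $T$, the product is $T(\beta_1)T(\beta_2)$.

For $\theta<\pi$, $T$ is branched at $-\sigma$ and regular at $\sigma$ and $2\pi-\sigma$. For $\theta>\pi$ the types are reversed. On $(\sigma,2\pi-\sigma)$, $T$ is a simple eigenfunction of a symmetric problem, so it is even or odd about $\pi$. Now $T$ if $\theta<\pi$, or $T/\sqrt P$ if $\theta>\pi$, is holomorphic along $(-\sigma,2\pi+\sigma)$ and keeps this parity there. Also $\sqrt P$, continued through the upper half-plane, changes sign under $\beta\to\beta+2\pi$. In both cases we obtain
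\begin{equation}\label{eq:parity}
T(\beta+2\pi)=\epsilon\,T(-\beta)\qquad(-\sigma<\beta<\sigma),\qquad\epsilon=\pm1.
\end{equation}
In particular, at each of the points $\pm\sigma$, one of $T(\beta)$ and $T(\beta+2\pi)$ is regular and the other is branched.

\subsection{Simplicity of the exponents}

The argument resembles Poincar\'e's proof that a projective structure on a given compact Riemann surface is determined by its monodromy. It also resembles the use of periodic determinants in \cite[Appendix C.1]{AS}.

By (i), $\nu+\frac12$ is not an integer. Frobenius' method in the variable $z=e^{i\beta}$ thus gives a basis of solutions of \eqref{eq:ode} in $\Im\beta>0$,
\begin{equation}\label{eq:floquet}
Y_1=e^{-i\nu\beta/2}(1+O(z)),\qquad Y_2=e^{i(\nu+1)\beta/2}(1+O(z)),
\end{equation}
where the brackets are holomorphic in $|z|<1$. Under $\beta\to\beta+2\pi$ these solutions are multiplied by the distinct numbers $\mu_1=e^{-i\pi\nu}$ and $\mu_2=e^{i\pi(\nu+1)}$. Write $T=q_1Y_1+q_2Y_2$. Since $T(\beta)$ and $T(\beta+2\pi)$ have different types at $\sigma$, they are not proportional, and so $q_1q_2\ne0$.

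Let $\tilde T=\tilde q_1\tilde Y_1+\tilde q_2\tilde Y_2$ give a second product, with the same $\nu$ and with separation constant $\tilde a$. Define
\[
E(\beta)=\frac{T(\beta)\tilde T(\beta+2\pi)-T(\beta+2\pi)\tilde T(\beta)}{\sqrt{P(\beta)}}=(\mu_2-\mu_1)\,\frac{q_1\tilde q_2Y_1\tilde Y_2-q_2\tilde q_1Y_2\tilde Y_1}{\sqrt P}.
\]
The function $e^{i\beta/2}\sqrt P$ is holomorphic and non-zero in $|z|<1$. The second expression therefore shows that $E$ is a holomorphic function of $z$ in this disc, vanishing at $z=0$. In the first expression, each term of the numerator is a regular function times a branched one at $\pm\sigma$. So $E$ is holomorphic on the closed disc. By \eqref{eq:parity}, $E$ is even or odd on $(-\sigma,\sigma)$. The symmetry $z\to1/z$ then extends $E$ holomorphically to the Riemann sphere. Hence $E\equiv0$.

It follows that $q_1\tilde q_2=q_2\tilde q_1\ne0$ and $Y_1/Y_2=\tilde Y_1/\tilde Y_2$. By Abel's formula and \eqref{eq:floquet}, the two bases have the same Wronskian. Differentiating the ratio gives $Y_2^2=\tilde Y_2^2$, so $Y_2=\tilde Y_2$ and $a=\tilde a$. Each eigenspace is thus spanned by a single product, which proves (ii) and the formula in (iii).

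Finally, $T_j$ grows exactly like $e^{\nu_j\Im\beta/2}$ as $\beta\to+i\infty$, because $q_1\ne0$. These rates are distinct, so the $T_j$ are linearly independent. \qed

\end{document}
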